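\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bH}{\bar H}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\begin{document}

\title{The Approximate Capacity Region of the General Gaussian Interference Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the real Gaussian interference relay channel (IRC) with a causal full-duplex relay and eight unrelated gains. We give an explicit polygon that contains the capacity region up to a universal constant. It is achievable to within $O(\log(1/\delta))$ bits outside an outage set of gains of measure $\delta$, uniformly in the strengths of all links. This determines the generalized degrees of freedom (GDoF) region for all link strengths and almost all gains. The outage set cannot be removed, and the order $\log(1/\delta)$ is optimal: a sum--difference inequality shows that degrees of freedom are lost at a dense set of gains. We also find that part of the known GDoF gain of the symmetric IRC disappears when its gains are perturbed by factors arbitrarily close to one.
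\end{abstract}

\section{Introduction}

The Gaussian interference channel and the Gaussian relay channel both have capacity approximations with a constant gap \cite{ETW,ADT}. The IRC \cite{SE,MDG} combines them, and it is the basic model for asking how much a relay can do against interference.

Chaaban and Sezgin \cite{CS} found the sum GDoF of the symmetric IRC when the source--relay links are weaker than the cross links. Gherekhloo, Chaaban and Sezgin treated stronger source--relay links, first for strong interference \cite{GCS13} and then in general \cite{GCS16}. They use cooperative interference neutralization (CN), in which the relay learns a sum of future symbols and later cancels interference at both receivers with it. Constant-gap results are known when the relay hears only one source \cite{BPY}, and for certain out-of-band relays \cite{TY,ZY}. To our knowledge, not even the sum GDoF was known for the general channel.

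We approximate the whole capacity region, with no symmetry and no ordering of the link strengths. As in the results for the X-channel \cite{NM} and the symmetric $K$-user interference channel \cite{OEN}, the gap is constant outside an outage set. We prove that this qualification is necessary. Hence the sensitivity to rational gains that is known for three or more users \cite{EO} already occurs with two users and one relay.

Both bounds view the input and output of the relay as one point in the plane. The converse measures the entropy of this point inside convex cells, and extracts six rates from an arbitrary relay code. The scheme realizes any admissible six rates. It builds on CN \cite{GCS13,MDFT}, computation of sums at a relay \cite{NG}, separation of integer signals by generic real gains \cite{MGMK,NM}, and Han--Kobayashi coding \cite{HK}.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Sections~\ref{sec:ub} and~\ref{sec:ach} prove the two bounds, and Section~\ref{sec:rat} treats rational gains. Section~\ref{sec:disc} compares the result with the symmetric case.

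\section{Model Definition}\label{sec:model}

Logarithms are binary, $(x)^+=\max\{x,0\}$, and $\{i,j\}=\{1,2\}$. Constants in $O(\cdot)$ are absolute unless stated otherwise, and $A\lesssim B$ means $A\le B+O(1)$. For a rate region $\cR$, let
\[
\cR\ominus\Delta=\{((R_1-\Delta)^+,(R_2-\Delta)^+):(R_1,R_2)\in\cR\}.
\]

\subsection{System Model}

Transmitter TX$_i$ sends a uniform message $W_i$ of rate $R_i$ to receiver RX$_i$ in $n$ channel uses. The messages are independent, and
\begin{align*}
Y_i&=a_iX_i+b_jX_j+g_iX_r+Z_i,\\
Y_r&=c_1X_1+c_2X_2+Z_r .
\end{align*}
The noises are i.i.d.\ $\mathcal N(0,1)$, and each input has average power at most one. The relay symbol $X_{r,t}$ is a function of $Y_r^{t-1}$. The vector $h\in\mathbb R^8$ of gains is fixed and known to all nodes, and $\cC(h)$ is the capacity region.

We number the users so that $|c_1|\le|c_2|$, and take all gains to have magnitude at least one. The proofs of Lemmas~\ref{lem:ub} and~\ref{lem:ach} tolerate an additional term of bounded power in each output, even one that depends on the inputs. A weaker or absent link may therefore be replaced by a gain in $[1,2]$ when the bounds are evaluated.

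A \emph{gain box} is a set $\{h:h_k/h^0_k\in[1,2],\ 1\le k\le8\}$ with all $|h_k^0|\ge1$. It carries the uniform probability measure.

\section{Summary of the Main Result}\label{sec:main}

Let $v=(y,x)$, where $y$ is a relay input and $x$ a relay output. Define the linear forms
\[
\phi_i(v)=\frac{a_i}{c_i}y+g_ix,\qquad \psi_i(v)=\frac{b_i}{c_i}y+g_jx .
\]
If user $i$ supplies $y=c_iX_i$ to the relay and causes it to send $x$, then it contributes $\phi_i(v)$ to $Y_i$ and $\psi_i(v)$ to $Y_j$. Put $\mu_i=a_i/c_i-b_j/c_j$, so that $\phi_i-\psi_j=\mu_iy$, and put $E_i=\max\{1,|b_i/c_i|\}$. The available and the private points of user $i$ are
\[
V_i=\{|y|\le|c_i|,\ |x|\le1\},\qquad P_i=V_i\cap\{|\psi_i|\le E_i\}.
\]
Their intersections define six \emph{layers}:
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
\cap&P_2&V_2\\\hline
P_1&U_0&U_1\\
V_1&U_2&U_3\\
V_2&U_4&U_5
\end{array}
\qquad\qquad
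\begin{aligned}
\cP_1&=\{0,1\},&\cL_1&=\{0,1,2,3\},\\
\cP_2&=\{0,2,4\},&\cL_2&=\{0,\dots,5\}.
\end{aligned}
\end{equation}
User $i$ can use the layers in $\cL_i$, and those in $\cP_i$ are private for it. Layer $i$ is private for user $i$ and common for user $j$.

For a set $M$ and a form $\chi$, let $\|\chi\|_M=\max_M|\chi|$ and $e(M)=\log\max\{y:(y,0)\in M\}$. Give layer $\ell$ a rate $r_\ell\ge0$, and write $r(\cS)=\sum_{\ell\in\cS}r_\ell$. The \emph{relay constraints} are
\begin{equation}\label{eq:relay}
\begin{gathered}
r(\cP_i)\le e(P_i),\qquad r(\cP_1\cup\cP_2)\le e(P_1+P_2),\qquad r(\cL_1)\le\log|c_1|,\\
r_4\le\big(\log(\|y\|_{P_2}/|c_1|)\big)^+,\qquad r_4+r_5\le\log|c_2/c_1| .
\end{gathered}
\end{equation}

For a threshold $\theta_0$ and a list of amplitude--rate pairs $(A_k,r_k)$, define
\[
F\big(\theta_0;(A_k,r_k)_k\big)=\min_{\theta\ge\theta_0}\Big\{\log\theta+\sum_{k:A_k>\theta}r_k\Big\}
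=\min_{\cS}\Big\{\log\max\{\theta_0,\max_{k\in\cS}A_k\}+\sum_{k\notin\cS}r_k\Big\}.
\]
Let $\chi[\cS]$ denote the list $(\|\chi\|_{U_\ell},r_\ell)_{\ell\in\cS}$. Let $A_i^+$ and $A_i^-$ be the largest and the smallest of $\|\phi_i\|_{U_i}$, $\|\psi_j\|_{U_i}$ and $\|\phi_i-\psi_j\|_{U_i}$. With $\chi_1=\psi_2$ and $\chi_2=\phi_2$, set
\begin{align*}
F_{i1}&=F(\theta_{i1};\phi_i[\cP_i]),&\theta_{i1}&=\max\big\{1,|a_i|/\max\{|b_i|,|c_i|\}\big\},\\
F_{i2}&=F(\theta_{i2};\phi_i[\cL_i]),&\theta_{i2}&=\max\{1,|a_i/c_i|\},\\
F_{i3}&=F\big(\theta_{i3};\phi_i[\cP_i\setminus\{i\}],\psi_j[\cL_j\setminus(\cP_j\cup\{i\})],(A_i^+,r_i),(A_i^-,r_i)\big),&\theta_{i3}&=\max\{\theta_{i1},E_j\},\\
F_{i4}&=F(\theta_{i4};\chi_i[\cL_2]),&\theta_{i4}&=\max\{\theta_{i2},E_j,|\mu_ic_1|\}.
\end{align*}
The polygon $\cR(h)$ consists of all $(R_1,R_2)$ for which there are $p_i\in[0,R_i]$ and layer rates obeying \eqref{eq:relay} such that, for $i=1,2$,
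\begin{equation}\label{eq:region}
p_i\le F_{i1},\qquad R_i\le F_{i2},\qquad p_i+R_j-p_j\le F_{i3},\qquad R_1+R_2-p_j\le F_{i4}.
\end{equation}
This is a linear program of fixed size. Below, $K$ is an absolute constant.

\begin{lemma}\label{lem:ub}
For every $h$, $\ \cC(h)\ominus K\subseteq\cR(h)$.
\end{lemma}

\begin{lemma}\label{lem:ach}
For every gain box and every $\delta\in(0,\frac12]$, $\ \cR(h)\ominus K\log(1/\delta)\subseteq\cC(h)$ for all $h$ in the box outside a set of measure at most $\delta$.
\end{lemma}

We call the logarithms of the amplitudes and thresholds, together with the right sides of \eqref{eq:relay}, the \emph{data} of $\cR(h)$. Two observations will be used repeatedly.

\emph{Stability.} The left sides of \eqref{eq:relay} and \eqref{eq:region} are sums of the variables $r_\ell$, $p_i$ and $R_i-p_i$. Also, $F$ is nondecreasing and Lipschitz in the rates and the data. Violations of size $\Delta$ are therefore repaired by reducing each variable by $O(\Delta)$ and taking positive parts. In particular, changing the data by $\Delta$ moves $\cR(h)$ by $O(\Delta)$.

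\emph{Evaluation.} For a polygon $U=\{|f_k|\le1\text{ for all }k\}$, linear programming duality gives
\begin{equation}\label{eq:norm}
\|\chi\|_U=\min_{k,l:\ \det(f_k,f_l)\ne0}\frac{|\det(\chi,f_k)|+|\det(\chi,f_l)|}{|\det(f_k,f_l)|}.
\end{equation}
Further, $2^{e(P_i)}=\max\{1,|c_i/b_i|\}$ and $P_i=V_i\cap\{|y+c_ig_jx/b_i|\le2^{e(P_i)}\}$. Hence $2^{e(P_1+P_2)}$ is within a factor $3$ of
\begin{equation}\label{eq:eplus}
2^{e(P_1)}+2^{e(P_2)}+\Big|\frac{c_1g_2}{b_1}-\frac{c_2g_1}{b_2}\Big|\min_i\|x\|_{P_i}.
\end{equation}
The \emph{slope} of a form is its $y$-coefficient divided by its $x$-coefficient. In \eqref{eq:norm}, \eqref{eq:eplus} and $\mu_i$, cancellation can occur only in a difference of two slopes of $\phi_1,\phi_2,\psi_1,\psi_2$. Call $h$ \emph{$\epsilon$-regular}, for $0<\epsilon\le\frac12$, if any two of these four slopes satisfy $|s-s'|\ge\epsilon\max\{|s|,|s'|\}$. The data of two $\epsilon$-regular channels in one gain box, both with $|c_1|\le|c_2|$, then differ by $O(\log(1/\epsilon))$.

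For the GDoF, let $h_k=\bar h_k\rho^{n_k}$ with $|\bar h_k|\ge1$ and real $n_k\ge0$, and let $\rho\to\infty$ through the powers of two. If the four slopes of $\bar h$ are distinct, each datum divided by $\log\rho$ has a limit. We call it the exponent of the datum; it is computed from the $n_k$ alone.

\begin{theorem}\label{thm:main}
In every gain box, $\cR(h)$ is the capacity region to within $K\log(1/\delta)$ bits per user, outside a set of measure $\delta\le\frac12$. For all $n_1,\dots,n_8\ge0$ and almost every $\bar h$, the GDoF region $\lim\cC(h)/\log\rho$ exists. It is given by \eqref{eq:relay} and \eqref{eq:region} with each datum replaced by its exponent.
\end{theorem}

\begin{proof}
The first claim combines the two lemmas. For the second, take $\delta=m^{-2}$ at $\rho=2^m$. By the Borel--Cantelli lemma, the gap is $O(\log\log\rho)$ for almost every $\bar h$ and all large $m$. Stability gives the limit.
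\end{proof}

The exceptional gains are really exceptional. Define
\[
\lambda(h)=\frac{c_2(a_1g_2-b_1g_1)}{b_2c_1g_2-b_1c_2g_1}.
\]

\begin{theorem}\label{thm:rat}
Let $a_i,b_i$ have exponent $2$, let $c_i,g_i$ have exponent $3$, and let $\bar h\in[1,2]^8$. For almost every $\bar h$, the GDoF region contains $(1,3)$. However, for every rational $\lambda_0\notin\{0,1\}$ there is $\kappa<2$ such that, whenever $|\lambda(h)-\lambda_0|\le\rho^{-2}$, all achievable rates satisfy
\begin{equation}\label{eq:rat}
R_1\le(\kappa-1)\log\rho+2\kappa(3\log\rho-R_2)+O_{\lambda_0}(1).
\end{equation}
Thus $(1,3)$ is not achievable for a dense set of $\bar h$. Moreover, the gap in Lemma~\ref{lem:ach} cannot be replaced by $o(\log(1/\delta))$.
\end{theorem}

\section{New Upper Bound (Proof of Lemma~\ref{lem:ub})}\label{sec:ub}

\subsection{A discrete form of the channel}\label{sec:discrete}

We use the exact simulation of Gaussian noise by a dithered quantizer with a random step \cite{Wil,HL}. For each output and each time, independently draw $\Lambda$ from the chi distribution with three degrees of freedom, and a uniformly shifted copy of the grid $2\Lambda\mathbb Z$. Let the output be the grid point nearest to the noiseless signal. Given $\Lambda$, the error is uniform on $[-\Lambda,\Lambda]$, whatever the signal. Its density is therefore
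\[
\int_{|z|}^\infty\frac1{2u}\sqrt{\frac2\pi}\,u^2e^{-u^2/2}\,du=\frac{e^{-z^2/2}}{\sqrt{2\pi}},
\]
so the channel law is unchanged.

Let $\omega$ be the collection of all grids, and fix a sequence of reliable codes. Given $\omega$, every signal is a function of $(W_1,W_2)$. Signals now denote length-$n$ sequences, and $\bH(\cdot|\cdot)=\frac1nH(\cdot|\cdot,\omega)$. Fano's inequality gives $\bH(W_i|Y_i)\to0$; such terms are absorbed in $\lesssim$.

A sequence is $O(A)$ if its time-averaged mean square is $O(A^2)$. We say that $T$ \emph{pins $S$ to $O(A)$} if $S$ minus some function of $(T,\omega)$ is $O(A)$. An integer sequence of bounded mean square has entropy $O(n)$, so in this case
\begin{equation}\label{eq:F1}
\bH(\fl{S/A}\,|\,T)\lesssim0 .
\end{equation}
If moreover $S$ is a channel output and $A\ge1$, then
\begin{equation}\label{eq:F2}
\bH(S|T)\lesssim\log A .
\end{equation}
Indeed, an interval of length $A$ holds at most $1+A/(2\Lambda)$ grid points, and $\mathbb E\log(1+1/(2\Lambda))<\infty$. By the chain rule, \eqref{eq:F2} also holds when the estimate of $S_t$ uses $S^{t-1}$.

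\subsection{The profile of a relay code}

Let $v_t=(Y_{r,t},X_{r,t})$. A \emph{body} is a compact convex set $M=-M$ in the plane with area $|M|>0$. Choose two points of $M$ with the largest determinant. In this basis all points of $M$ have coordinates in $[-1,1]$. Rounding both coordinates to integers therefore defines a quantizer whose centered cell lies in $M$ and has area at least $|M|/4$. Let $Q_M$ be the sequence of quantized $v_t$. It is a function of $Y_r$.

If $v_t$ lies in a known translate of a body $M'\supseteq M$, then its cell lies in a known translate of $3M'$. Hence $Q_{M,t}$ has at most $36|M'|/|M|$ possible values. Define
\[
D_0(M)=\bH(Y_r|Q_M),\qquad D(M)=\max\{D_0(M),\log|M|\}\ge0.
\]

\begin{lemma}\label{lem:profile}
For bodies $M,M'$ the following hold.
\begin{enumerate}
\item[(a)] If $M\subseteq M'$, then $\bH(Q_M|Q_{M'})\lesssim D(M')-D(M)\lesssim\log(|M'|/|M|)$.
\item[(b)] $D(M)+D(M')\lesssim D(M\cap M')+D(M+M')$.
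\item[(c)] If $(1,0)\in M\subseteq\{|x|\le2\}$, then $D(M)\lesssim e(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cell count gives $\bH(Q_{M'}|Q_M)\lesssim0$ and
\begin{equation}\label{eq:incr}
D_0(M')-D_0(M)=\bH(Q_M|Q_{M'})+O(1)\lesssim\log(|M'|/|M|).
\end{equation}
The increment of $D$ lies between the increments of $D_0$ and of $\log|\cdot|$.

(b) Any two points in an intersection of translates of $M$ and $M'$ differ by an element of $2(M\cap M')$. Hence $\bH(Q_{M\cap M'}|Q_M,Q_{M'})\lesssim0$. Each of $Q_M$ and $Q_{M'}$ also determines $Q_{M+M'}$ up to $O(1)$ bits per symbol. Submodularity of entropy now proves (b) for $D_0$. For areas,
\[
|M||M'|=\int_{M+M'}|M\cap(z+M')|\,dz\le4|M\cap M'||M+M'|.
\]
In the mixed case, this and \eqref{eq:incr} give $D_0(M)+\log|M'|\lesssim D_0(M\cap M')+\log|M+M'|$.

(c) The past of $Y_r$ determines $X_{r,t}$. Given also $Q_M$, the symbol $Y_{r,t}$ lies in a known horizontal chord of a translate of $M$. No such chord is longer than the central one, whose length is $2\cdot2^{e(M)}$. So \eqref{eq:F2} bounds $D_0(M)$. Finally, $|M|\le8\cdot2^{e(M)}$.
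\end{proof}

Define $r_0,\dots,r_5$ by requiring that $D(U_\ell)$ be the sum of the rates in the rectangle of table \eqref{eq:table} with corners $U_0$ and $U_\ell$. For example, $r_3=D(U_3)-D(U_1)-D(U_2)+D(U_0)$. By (a) and (b), a body $M$ containing $U_k$ and $U_l$ satisfies
\[
D(U_k)+D(U_l)-D(U_k\cap U_l)\lesssim D(2M)\lesssim D(M).
\]
Together with (a), this gives $r_\ell\gtrsim0$ for all $\ell$. It also gives
\begin{equation}\label{eq:down}
r(\cS)\lesssim D(M)\quad\text{whenever }U_\ell\subseteq M\text{ for all }\ell\in\cS .
\end{equation}
To see this, enlarge $\cS$ to the union of the rectangles of its elements. The table has two columns, so this is a union of at most two rectangles.

We have $r(\cP_i)=D(P_i)$ and $r(\cL_i)=D(V_i)=\log|c_i|+O(1)$. Now use (c) for $P_i$, and use \eqref{eq:down} and (c) for $P_1+P_2$ and for $\{|y|\le\max\{|c_1|,\|y\|_{P_2}\},|x|\le1\}$. This proves \eqref{eq:relay} up to $O(1)$.

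Write $r_\theta(\chi,\cS)=r(\{\ell\in\cS:\|\chi\|_{U_\ell}>\theta\})$. If $(U,\cS)$ is $(P_i,\cP_i)$ or $(V_i,\cL_i)$, then for every form $\chi$ and every $\theta>0$,
\begin{equation}\label{eq:key}
\bH(\fl{\chi(v)/\theta}\,|\,Q_U)\lesssim r_\theta(\chi,\cS).
\end{equation}
Indeed, let $M=U\cap\{|\chi|\le\theta\}$. The left side is $\lesssim\bH(Q_M|Q_U)\lesssim D(U)-D(M)$, and \eqref{eq:down} applies to the layers of $\cS$ inside $M$.

\subsection{The rate constraints}

Set $p_i=\bH(W_i|W_j,Y_j)\in[0,R_i]$, so that $\bH(Y_i|W_i)=R_j-p_j$. The channel equations read
\begin{equation}\label{eq:ident}
Y_i=\phi_i(v)-\mu_ic_jX_j+O(\theta_{i2})=\psi_j(v)+\mu_ic_iX_i+O(E_j).
\end{equation}
Applying \eqref{eq:F1} to the forms that define $V_i$ and $P_i$ gives
\[
\bH(Q_{V_2})\lesssim0,\qquad\bH(Q_{V_i}|W_j)\lesssim0,\qquad\bH(Q_{P_i}|W_j,Y_j)\lesssim0 .
\]
Let $\tilde Y=\fl{Y_i/\theta}$ with $\theta\ge1$, so that $\bH(Y_i|\tilde Y)\lesssim\log\theta$. By \eqref{eq:key} and \eqref{eq:ident},
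\begin{align}
\bH(\tilde Y|W_j,Y_j)&\lesssim r_\theta(\phi_i,\cP_i)&&(\theta\ge\theta_{i1}),\label{eq:E1}\\
\bH(\tilde Y|W_j)&\lesssim r_\theta(\phi_i,\cL_i)&&(\theta\ge\theta_{i2}),\label{eq:E2}\\
\bH(\tilde Y|W_i)&\lesssim r_\theta(\psi_j,\cL_j)&&(\theta\ge E_j),\label{eq:E3}\\
\bH(\tilde Y)&\lesssim r_\theta(\chi_i,\cL_2)&&(\theta\ge\theta_{i4}).\label{eq:E4}
\end{align}
This argument proves \eqref{eq:E1} when $|b_i|\le|c_i|$, since then $\theta_{i1}=\theta_{i2}$. Otherwise $e(P_i)=0$, and Lemma~\ref{lem:profile}(c) gives $\bH(Y_r|W_j,Y_j)\lesssim0$. The triple $(W_j,Y_j,Y_r)$ pins $b_iX_i$ to $O(1)$, hence $Y_i$ to $O(\theta_{i1})$. So \eqref{eq:E1} holds in this case too.

By Fano's inequality, $p_i\lesssim\bH(Y_i|W_j,Y_j)$, $R_i\lesssim\bH(Y_i|W_j)$ and $R_i+R_j-p_j\lesssim\bH(Y_i)$. Thus \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E4} give the first, second and fourth constraints in \eqref{eq:region}, up to $O(1)$.

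For the third, fix $\theta\ge\theta_{i3}$. Then
\begin{align}
p_i+\bH(Y_i|W_i)&\le\bH(\tilde Y|W_j,Y_j)+\bH(W_i|\tilde Y)+\bH(\tilde Y|W_i)+\bH(Y_i|W_i,\tilde Y)\notag\\
&=\bH(\tilde Y|W_j,Y_j)+\bH(\tilde Y|W_i)+\bH(W_i,Y_i|\tilde Y)\notag\\
&\lesssim r_\theta(\phi_i,\cP_i)+r_\theta(\psi_j,\cL_j)+\log\theta .\label{eq:third}
\end{align}
The layers in $\cP_j$ do not contribute to the second term. Hence \eqref{eq:third} gives the term of $F_{i3}$ at $\theta$, unless it counts $r_i$ twice while $F_{i3}$ counts it once. That happens only if
\[
\|\phi_i-\psi_j\|_{U_i}\le\theta<\min\{\|\phi_i\|_{U_i},\|\psi_j\|_{U_i}\}.
\]
In this case let $\eta=\|y\|_{U_i}$ and $T=\fl{c_iX_i/\eta}$. We have $1\le\eta\le|c_j|$ and $|\mu_i|\eta\le\theta$. So $\bH(Q_{V_j}|T)\lesssim0$, and $T$ pins $Y_i-\psi_j(v)$ to $O(\theta)$. Also, $(W_j,\fl{Y_r/\eta})$ pins $c_iX_i$ to $O(\eta)$. Since $T$ is a function of $W_i$, two uses of \eqref{eq:key} give
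\[
p_i+\bH(Y_i|W_i)\le\bH(T|W_j,Y_j)+\bH(W_i,Y_i|T)\lesssim r_\eta(y,\cP_i)+r_\theta(\psi_j,\cL_j)+\log\theta .
\]
Only layer $4$ can contribute to $r_\eta(y,\cP_i)$, and only for $i=2$. In that case $\|\phi_2\|_{U_4}\ge\|\phi_2\|_{U_2}>\theta$, so $F_{23}$ counts $r_4$ as well. The rate $r_i$ now appears once, as required.

All constraints hold up to $O(1)$, and stability proves Lemma~\ref{lem:ub}.

\section{Achievability Scheme (Proof of Lemma~\ref{lem:ach})}\label{sec:ach}

\subsection{A toy example}\label{sec:toy}

Take the exponents of Theorem~\ref{thm:rat} and an $\epsilon$-regular channel with $\epsilon$ fixed. We measure in units of $\log\rho$ and ignore bounded terms. By \eqref{eq:norm} and \eqref{eq:eplus}, $e(P_i)=1$ and $e(P_1+P_2)=3$, so $r_1=r_2=r_3=1$ and $r_0=r_4=r_5=0$ are admissible. The amplitudes have exponent $3$ on layer $3$. They have exponent $2$ on layers $1$ and $2$, except for $\psi_i$ on $U_i$. The thresholds have exponents $0,0,0,2$. Hence $F_{i1}=1$ and $F_{i2}=F_{i3}=F_{i4}=3$, and $(R_1,R_2)=(1,3)$ is feasible with $p_1=p_2=1$.

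Here each user has a private digit, sent so weakly that the other receiver does not hear it. The relay learns only the sum of the two digits, and transmits this sum in the next slot. Each user adds a signal that cancels its own share at the other receiver. The two cancelling signals reach the relay with different gains and give it a second equation. One slot later, the relay can treat the digits separately. We now give the general form of this two-step neutralization.

\subsection{Signal layers}

Fix integer rates satisfying \eqref{eq:relay} with
\begin{equation}\label{eq:full}
r(\cL_1)=\fl{\log|c_1|},\qquad r_4+r_5=\fl{\log|c_2/c_1|},
\end{equation}
and put $N=r(\cL_2)$. Fix points $w_\ell\in U_\ell$. A \emph{label} is a vector $u=(u_0,\dots,u_5)$ of integer digits $0\le u_\ell<2^{r_\ell}$, and
\[
G(u)=\sum_\ell2^{-r_\ell}u_\ell w_\ell .
\]
For a list of real coefficients and rates $(\tau_k,r_k)$, its \emph{count at $\theta$} is the largest number of digit vectors for which $\sum_k\tau_k2^{-r_k}u_k$ lies in one interval of length $\theta$.

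In the list of $F_{ik}$, replace each amplitude $\|\chi\|_{U_\ell}$ by $\chi(w_\ell)$, and replace $A_i^+,A_i^-$ by $\phi_i(w_i),\psi_j(w_i)$. Let $\cN_{ik}$ be the resulting count at $\theta_{ik}$, and let $\Sigma_{ik}$ be the total rate of the list. Let $\cN_0$ be the count of $(y(w_4),r_4),(y(w_5),r_5)$ at $|c_1|$. We call $w$ \emph{$\Delta$-good} if
\begin{equation}\label{eq:good}
\log\cN_0\le\Delta,\qquad\log\cN_{ik}\le\Sigma_{ik}+\log\theta_{ik}-F_{ik}+\Delta\quad\text{for all }i,k .
\end{equation}
The next three subsections prove the following.

\begin{lemma}\label{lem:scheme}
If a $\Delta$-good $w$ exists, every pair satisfying \eqref{eq:region} for these layer rates is achievable to within $O(1+\Delta)$ bits.
\end{lemma}

\subsection{Relay processing}

Regroup the bits of a label into four words $m_0=u_0$, $m_1=u_1$, $m_2=(u_2,u_4)$ and $m_3=(u_3,u_5)$, of lengths $\sigma_0,\dots,\sigma_3$. In this subsection, choose $i,j$ so that $\sigma_i\le\sigma_j$. By \eqref{eq:relay}, there are $\nu_1\in P_1$ and $\nu_2\in P_2$ with
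\[
\nu_i-\nu_j=(2^{\sigma_0+\sigma_1+\sigma_2},0).
\]
On a real input sequence $y(1),\dots,y(n)$, the relay starts with $q(t)=0$ for $t\le0$ and computes
\begin{equation}\label{eq:rec}
\begin{aligned}
\hat v(t)&=(\hat y(t),x(t))=G(u(t-2))+2^{-\sigma_i}\big(s(t-1)\bmod2^{\sigma_i}\big)\nu_j,\\
q(t)&=\fl{y(t)-\hat y(t)}\bmod2^N\\
&=m_0(t)+2^{\sigma_0}s(t)+2^{\sigma_0+\sigma_j}m_i(t-1)+2^{\sigma_0+\sigma_1+\sigma_2}m_3(t),\\
m_j(t-1)&=\big(s(t-1)-m_i(t-1)\big)\bmod2^{\sigma_j}.
\end{aligned}
\end{equation}
The third line cuts $q(t)$ into fields of $\sigma_0,\sigma_j,\sigma_i,\sigma_3$ bits. The relay sends $x(t)$. This is strictly causal, since $q(t-2)$ and $q(t-1)$ determine $u(t-2)$. Also $|x(t)|\le7$. We write $x[y]$ for the output sequence, and call $v(t)=(y(t),x(t))$ the \emph{run} on input $y$.

The relay is additive up to carries. As in \cite{BT}, carries and rounded noise cost a bounded number of bits.

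\begin{lemma}\label{lem:add}
Let $y=y^{(1)}+\dots+y^{(m)}+z$, where $m\le4$ and $z$ has bounded mean square. Then $x[y]-\sum_kx[y^{(k)}]$ has entropy $O(n)$.
\end{lemma}

\begin{proof}
Each step of \eqref{eq:rec} consists of linear maps and a bounded number of floors. Define the defect of a variable as its value on input $y$ minus the sum of its values on the inputs $y^{(k)}$. Linear maps act linearly on defects. The defect of a floor is an integer within $5$ of the defect of its argument.

The input enters only through $\fl{y(t)-\hat y(t)}$. So the argument of each floor has defect $d$ or $d+z(t)$, where $d$ is determined by the defects of earlier floors. Record the defect of the floor minus $\fl d$. These $O(n)$ integers have bounded mean square, and they determine all defects of $x$ recursively.
\end{proof}

To build a \emph{private run} $v_k^p$ of user $k$, draw $u(1),\dots,u(n)$ independently, with uniform digits in $\cP_k$ and zeros elsewhere. Earlier labels are zero. Put $s(t)=m_k(t)$, form $q(t)$ from its fields, and set $y(t)=\hat y(t)+q(t)$. On this input, \eqref{eq:rec} reproduces the labels. For both $k=i$ and $k=j$, the choice of $\nu_1,\nu_2$ gives
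\[
v_k^p(t)=G(u(t-2))+2^{-\sigma_i}\big(m_k(t-1)\bmod2^{\sigma_i}\big)\nu_k+\big(m_0(t)+2^{\sigma_0}m_k(t),0\big)\in5P_k .
\]
The last term is in $P_k$ because $\sigma_0+\sigma_k\le e(P_k)$. If $E_k>1$, then $e(P_k)=0$ and the run is zero. In all cases,
\begin{equation}\label{eq:neutral}
|\psi_k(v_k^p(t))|\le5 .
\end{equation}

\subsection{Encoding}

The \emph{common run} $v_i^c$ of user $i$ is the run on an input $y_i^c$ that is i.i.d.\ uniform on $\{0,\dots,2^{r(\cL_i)}-1\}$. Let $y_i^p$ be the input of its private run, and let $\xi_i,\zeta_i$ be i.i.d.\ uniform on $[0,1)$. All these sequences are independent. User $i$ sends
\[
X_i=\frac{y_i^p+y_i^c+\xi_i}{c_i}+\frac{\zeta_i}{\max\{|b_i|,|c_i|\}},
\]
and its common part is $\Omega_i=(y_i^c,\xi_i)$. All inputs have amplitude at most $7$. To meet the power constraints, each node divides its input by $7$ and multiplies its observation by $7$. This only multiplies the noise by $7$.

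The relay restarts every $n$ symbols, so the blocks form a memoryless interference channel. We use the Han--Kobayashi bound in the form of \cite{CMGE}. It states that $(R_1,R_2)$ is achievable if \eqref{eq:region} holds for some $p_i\in[0,R_i]$ with $F_{ik}$ replaced by $I_{ik}/n$, where
\begin{align*}
I_{i1}&=I(X_i;Y_i|\Omega_1,\Omega_2),&I_{i2}&=I(X_i;Y_i|\Omega_j),\\
I_{i3}&=I(X_i,\Omega_j;Y_i|\Omega_i),&I_{i4}&=I(X_i,\Omega_j;Y_i).
\end{align*}

\subsection{Decoding}

Put $\zeta_i'=a_i\zeta_i/\max\{|b_i|,|c_i|\}$. By Lemma~\ref{lem:add} and \eqref{eq:neutral},
\[
Y_i=\phi_i(v_i^p)+\zeta_i'+\phi_i(v_i^c)+\frac{a_i}{c_i}\xi_i+\psi_j(v_j^c)+\frac{b_j}{c_j}\xi_j+\Theta+O(1),\qquad H(\Theta)=O(n).
\]
Let $v^s$ be the run on $(y_1^c+y_2^c)\bmod2^N$. This input is uniform and independent of $y_1^c$. The relay output depends on its input only modulo $2^N$. By Lemma~\ref{lem:add}, $v_1^c+v_2^c-v^s$ therefore has entropy $O(n)$. Moreover,
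\[
\phi_i(v_i^c)+\psi_j(v_j^c)=\chi_i(v_1^c+v_2^c)\pm\mu_iy_1^c .
\]
In each $I_{ik}$ we may replace $X_i$ by all the variables of user $i$. For $k=2,4$, condition also on $(y_i^p,\zeta_i)$; by the chain rule this does not increase $I_{ik}$. In each case, $Y_i$ is now the sum of a known term, a term of entropy $O(n)$, a term of bounded power, and $S=S_0+\Xi$, where
\[
\begin{array}{c|l|l}
k&S_0&\Xi\\\hline
1&\phi_i(v_i^p)&\zeta_i'\\
2&\phi_i(v_i^c)&(a_i/c_i)\xi_i\\
3&\phi_i(v_i^p)+\psi_j(v_j^c)&\zeta_i'+(b_j/c_j)\xi_j\\
4&\chi_i(v^s)&(a_i/c_i)\xi_i+(b_j/c_j)\xi_j\pm\mu_iy_1^c
\end{array}
\]
Since $S$ is independent of the conditioning, $I_{ik}\ge H(\fl S)-O(n)$.

The sequence $\Xi$ is i.i.d., independent of the runs in $S_0$, and bounded by $3\theta_{ik}$. If $\theta_{ik}>1$, its density is $O(1/\theta_{ik})$. This is immediate unless $k=4$ and $\theta_{i4}=|\mu_ic_1|$. In that case one of the two continuous terms has width at least $|\mu_i|/2$, and its sum with $\pm\mu_iy_1^c$ has density at most $6/|\mu_ic_1|$. Let $\mathbf u$ consist of the labels $u(0),\dots,u(n-1)$ of the runs in $S_0$. Then
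\begin{equation}\label{eq:HS}
H(\fl S)\ge H(\mathbf u)-H(\mathbf u|\fl S)+n\log\theta_{ik}-O(n).
\end{equation}

The labels of a run determine its first $n-1$ inputs. Hence $H(\mathbf u)\ge(n-1)(\Sigma_{ik}+r')$, where $r'=r(\cP_j)$ for $k=3$ and $r'=0$ otherwise.

We bound $H(\mathbf u|\fl S)$ by backward decoding. For $2\le t\le n-1$, each run satisfies
\[
v(t)=G(u(t-2))+\big(\text{a function of }u(t-1),u(t)\big)+\big(2^No(t)+f(t),0\big).
\]
Here $f(t)\in[0,1)$, and $o(t)$ is a bounded integer because $2^N\ge|c_2|/4$. Both vanish in private runs. In the other runs, $f(t)$ changes $S_0(t)$ by at most $\theta_{ik}$. Reveal $o(t)$ and the labels at times $t-1$ and $t$. We count the possible labels at time $t-2$ in three steps.
\begin{itemize}
\item If $v_1^c$ occurs in $S_0$, its input and the $y$-components of its layers $0,\dots,3$ are $O(|c_1|)$. So its digits $(u_4,u_5)$ have $O(\cN_0)$ possible values. Fix them.
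\item If $k=3$, fix the digits of $v_j^c$ in $\cP_j$, in at most $2^{r'}$ ways.
\item The remaining digits are those of the list defining $\cN_{ik}$. Given $\fl{S(t)}$, their weighted sum lies in a known interval of length $O(\theta_{ik})$. This leaves $O(\cN_{ik})$ choices.
\end{itemize}
The last two labels of each run cost $O(N)$ bits. Therefore
\[
H(\mathbf u|\fl S)\le n\big(r'+\log\cN_0+\log\cN_{ik}+O(1)\big)+O(N).
\]
With \eqref{eq:good} and \eqref{eq:HS}, this gives $I_{ik}/n\ge F_{ik}-2\Delta-O(1)$ for large $n$. Lemma~\ref{lem:scheme} follows.

\subsection{The outage set}

It remains to find good points $w_\ell$.

\begin{lemma}\label{lem:count}
Fix at most six pairs $(A_k,r_k)$ with $A_k>0$ and integer $r_k\ge0$. Fix $\theta>0$ and $0<\eta\le\frac12$. If $\tau$ is uniform on $\prod_k[-A_k,A_k]$, then with probability $1-O(\eta)$ the count $\cN$ of $(\tau_k,r_k)_k$ at $\theta$ satisfies
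\[
\log\cN\le\sum_kr_k+\log\theta-F(\theta;(A_k,r_k)_k)+2\log(1/\eta).
\]
\end{lemma}

\begin{proof}
The claim is $\cN\le B/\eta^2$, where
\[
B=\max_\cS\frac{2^{r(\cS)}\theta}{\max\{\theta,\max_{k\in\cS}A_k\}}\ge1 .
\]
Taking differences, $\cN$ is at most the number of integer vectors $d$ with $|d_k|<2^{r_k}$ and $|\sum_k\tau_k2^{-r_k}d_k|\le\theta$. Discard the event, of probability $O(\eta)$, that some $|\tau_k|<\eta A_k$.

Consider the vectors with a given support $\cS\ne\emptyset$, and let $k\in\cS$ have the largest $A_k$. On the event $|\tau_k|\ge\eta A_k$, the densities of the points $\tau_k2^{-r_k}d_k$, $d_k\ne0$, sum at any $z\ne0$ to at most
\[
\frac{2^{r_k}}{A_k}\sum_{d\ge1:\ \eta A_k\le2^{r_k}|z|/d\le A_k}\frac1d\ \le\ \frac{2^{r_k}}{A_k}\big(1+\ln(1/\eta)\big).
\]
Condition on the other coefficients and sum over the other entries of $d$. The expected number of solutions with support $\cS$ is
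\[
O\big(2^{r(\cS)}\min\{1,(\theta/A_k)\log(1/\eta)\}\big)=O(B\log(1/\eta)).
\]
Sum over $\cS$ and apply Markov's inequality.
\end{proof}

Fix a gain box and a small $\epsilon>0$. We treat its channels with $|c_1|\le|c_2|$; the others follow by exchanging the users. Given $c_1,c_2,g_1,g_2$, the four slopes are independent and uniform on intervals of the form $\pm[s,2s]$. So $h$ is $\epsilon$-regular except on a set of measure $O(\epsilon)$. Below, $L$ denotes a sufficiently large fixed power of $1/\epsilon$.

\emph{Finitely many layer rates suffice.} Fix one regular channel $h^*$. Its constraints define a polytope in the variables $(R,p,r)$ with $O(1)$ vertices. At each vertex, reduce the $r_\ell$ by $O(\log(1/\epsilon))$, take positive parts, and round down. The result satisfies \eqref{eq:relay} for every regular $h$. Then increase $r_3$ and $r_5$ until \eqref{eq:full} holds. As $h$ ranges over the box, this produces only $O(1)$ integer rate vectors.

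Fix one of them. Draw $h$ uniformly, and then draw the $w_\ell$ independently and uniformly from the $U_\ell$. Take $\Delta=O(\log(1/\epsilon))$ large enough. We show that the following event has probability $O(\epsilon)$: $h$ is regular and admits this rate vector, but $w$ is not $\Delta$-good.

\emph{The counts other than $\cN_{i3}$.} Given $h$, the density of $\chi(w_\ell)$ is even and concave on $[-\|\chi\|_{U_\ell},\|\chi\|_{U_\ell}]$. It is therefore at most $1/\|\chi\|_{U_\ell}$. No layer occurs twice in these lists, so the joint density of the coefficients is at most $2^6$ times the uniform one. Lemma~\ref{lem:count} with $\eta=\epsilon$ gives \eqref{eq:good}. For $\cN_0$, we use that the corresponding $F$ equals $\log|c_1|+r_4+r_5$, by the last two constraints in \eqref{eq:relay}.

\emph{The count $\cN_{i3}$.} Here layer $i$ occurs twice, and we need the randomness of $h$. The body $U_i$ does not depend on $a_i,b_j,g_i$. Condition on the other five gains and on $w_i=(y,x)$. Then
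\[
t_1=a_iy/c_i,\qquad t_2=b_jy/c_j,\qquad t_3=-g_ix
\]
are independent and uniform on intervals. Let $T_1,T_2,T_3$ be the norms of these three forms on $U_i$ for the channel $h^*$. Except with probability $O(\epsilon)$, we have $|y|\ge\epsilon\|y\|_{U_i}$ and $|x|\ge\epsilon\|x\|_{U_i}$. On this event, and for regular $h$, we have $|t_k|\le LT_k$, and $t_k$ has density at most $L/T_k$.

Let $u,u'$ be the two digits of layer $i$, and put $(d_1,d_2,d_3)=(u,u',-u-u')$. If $l$ is the index of the smallest $T_k$, then
\[
\phi_i(w_i)u+\psi_j(w_i)u'=\sum_{k=1}^3t_kd_k=\sum_{k\ne l}(t_k-t_l)d_k .
\]
The two remaining $d_k$ determine $(u,u')$, and each ranges over at most two blocks of $2^{r_i}$ consecutive integers. So $\cN_{i3}$ is at most four times the count with the two coefficients $t_k-t_l$ in layer $i$. These satisfy $|t_k-t_l|\le2LT_k$, and their joint density is at most $\prod_{k\ne l}(L/T_k)$. Given $h$ and $w_i$, the other coefficients are independent and obey the density bound of the previous step.

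Consider the box whose half-sides are $2LT_k$, $k\ne l$, and $2L$ times the other amplitudes at $h^*$. Restricted to the event above, the law of the whole coefficient vector lies in this box and is at most $L^{O(1)}$ times the uniform law. By the triangle inequality, $A_i^+$ and $A_i^-$ at $h^*$ are at most twice the largest and twice the second largest $T_k$, respectively. So the value of $F$ for this box, at threshold $\theta_{i3}(h^*)$, is at least $F_{i3}(h^*)$. Lemma~\ref{lem:count} with $\eta=\epsilon L^{-O(1)}$ now gives \eqref{eq:good}, except with probability $O(\epsilon)$.

A channel that has no good $w$ fails with conditional probability one. Such channels therefore have measure $O(\epsilon)$, also after a union over the $O(1)$ rate vectors. For every other regular $h$, Lemma~\ref{lem:scheme} achieves each vertex of $\cR(h^*)$ to within $O(\log(1/\epsilon))$. Time sharing and stability extend this to $\cR(h)$. Taking $\epsilon$ to be a small multiple of $\delta$ proves Lemma~\ref{lem:ach}.

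\section{Rational Gains (Proof of Theorem~\ref{thm:rat})}\label{sec:rat}

The first claim follows from Theorem~\ref{thm:main} and Section~\ref{sec:toy}.

We use the following result of Tao \cite{Tao}. For every rational $\lambda_0\notin\{0,1\}$ there is $\kappa\in[1,2)$ such that all finitely supported rational random variables $X,X'$, possibly dependent, satisfy
\[
H(X+\lambda_0X')\le\kappa\max\{H(X),H(X'),H(X+X')\}.
\]
For $\lambda_0=-1$ one may take $\kappa=11/6$; this is the entropy form of the Katz--Tao inequality \cite{KT,Tao}. The result extends to vectors, by applying a rational linear functional that is injective on the finitely many values involved. Any two entropies on the right sum to at least the left side. Hence
\begin{equation}\label{eq:sd}
(1+\kappa)H(X+\lambda_0X')\le\kappa\big(H(X)+H(X')+H(X+X')\big).
\end{equation}
Being linear, \eqref{eq:sd} also holds for conditional entropies.

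We work in the setting of Section~\ref{sec:discrete}, with constants depending on $\lambda_0$. The order of $|c_1|$ and $|c_2|$ plays no role here. Put $J_i=\fl{c_iX_i}$ and $S=\fl{\psi_1(v)}$. Both $\mu_2$ and $\mu'=b_2/c_2-g_1b_1/(g_2c_1)$ are $O(1/\rho)$. Since $|\lambda(h)-\lambda_0|\le\rho^{-2}$,
\begin{equation}\label{eq:two}
Y_1=\frac{g_1}{g_2}S+\mu'(J_2+\lambda_0J_1)+O(1),\qquad Y_2=S+\mu_2J_2+O(1).
\end{equation}
Let $\Gamma=3\log\rho-R_2$ and $B=3\log\rho-\bH(S)$.

From $(S,J_2+\lambda_0J_1)$ we recover $Y_1,W_1,J_1,J_2,Y_2,W_2$ in turn, at a cost of $O(1)$ bits per symbol. Thus
\[
\bH(J_2+\lambda_0J_1|S)\gtrsim R_1+R_2-\bH(S)=R_1-\Gamma+B .
\]
At the same cost, $Y_2$ yields $(J_2,S)$ and $Y_r$ yields $(J_1+J_2,S)$. Both outputs have entropy $\lesssim3\log\rho$ per symbol. Therefore
\[
\bH(J_2|S)\lesssim B,\qquad\bH(J_1+J_2|S)\lesssim B,\qquad\bH(J_1|S)\le R_1 .
\]
Inserting these bounds into \eqref{eq:sd} gives $R_1\lesssim(\kappa-1)B+(1+\kappa)\Gamma$.

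The pair $(W_1,Y_r)$ pins $Y_2$ to $O(1)$, so $R_2\lesssim\bH(Y_r)$. Also, $S_t$ and $Y_r^{t-1}$ determine $Y_{r,t}$ to within $|c_1/b_1|\le2\rho$. So $\bH(Y_r|S)\lesssim\log\rho$ by \eqref{eq:F2}. Hence $B\lesssim\log\rho+\Gamma$, which proves \eqref{eq:rat}. Since $\lambda(h)=\lambda(\bar h)$ takes admissible rational values on a dense set, $(1,3)$ is not achievable on a dense set.

For the last claim, consider $\bar c_i=\bar g_i=\bar b_1=\frac32$, $\bar a_1=\frac54$, $\bar a_2=\frac98$ and $\bar b_2=\frac74$. Here $\lambda=-1$ and the slopes are distinct. In a small fixed neighborhood, the set $|\lambda+1|\le\rho^{-2}$ has measure larger than $\delta=c\rho^{-2}$, for some $c>0$. If Lemma~\ref{lem:ach} holds for this $\delta$ with gap $\Delta$, some channel in this set achieves $(\log\rho,3\log\rho)$ to within $\Delta+O(1)$. Then \eqref{eq:rat} with $\kappa=11/6$ gives
\[
\Delta\gtrsim\tfrac1{28}\log\rho\gtrsim\tfrac1{56}\log(1/\delta).
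\]

\section{Discussion}\label{sec:disc}

Let the direct, cross, relay--destination and source--relay gains have exponents $1,\alpha,\beta,\gamma$, with $1<\alpha<\gamma$. When the two users have exactly equal gains, the sum GDoF is \cite{GCS13}
\[
d_{\rm sym}=\min\big\{2\max\{1,\beta\},\ \max\{\alpha,\beta\}+\gamma-\alpha,\ \alpha+\gamma,\ \alpha+\beta\big\}.
\]
For the same exponents and almost all $\bar h$, Theorem~\ref{thm:main} gives instead
\begin{equation}\label{eq:gen}
d=\min\Big\{d_{\rm sym},\ \frac{\max\{\alpha,\beta\}+\alpha+\gamma}2\Big\}.
\end{equation}

To derive this, put $m=\min\{\alpha,\beta\}$ and $M=\max\{\alpha,\beta\}$. In exponents, $r_4=r_5=0$, $e(P_i)=\gamma-\alpha$ and $e(P_1+P_2)=\gamma-\alpha+m$. The thresholds are $0,0,0,\alpha$. Amplitudes on layer $0$ are at most $0$, so we may take $r_0=0$. On layers $1$ and $2$ they are $m$, except for $\psi_i$ on $U_i$. On layer $3$ they are $\max\{1,\beta\}$ for $\phi_i$ and $M$ for $\psi_i$. By symmetry and convexity, we may take $r_1=r_2=r$ and $r_3=\gamma-2r$, and nothing is gained by $r>m$. Then \eqref{eq:region} gives
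\[
d=\max_{0\le r\le\min\{m,\gamma-\alpha\}}\min\big\{2\max\{1,\beta\},\ 2\gamma,\ 2(m+\gamma-2r),\ M+r,\ \alpha+\gamma-r\big\}.
\]
Eliminating $r$ leaves the terms of \eqref{eq:gen}, together with $2\gamma$, $2(m+\gamma)$ and $(4M+2m+2\gamma)/5$. The first two exceed $\alpha+\gamma$. The third is at least $\min\{2\beta,(\alpha+\beta+\gamma)/2\}$ if $\beta\ge\alpha$, and at least $\min\{\gamma,\alpha+\beta\}$ otherwise. This proves \eqref{eq:gen}.

At $(\alpha,\beta,\gamma)=(2,4,4)$, the symmetric channel has $6$ degrees of freedom, while almost every perturbation of it has $5$. The layers explain the difference. With equal gains we have $P_1=P_2$, and a single sum in layer $0$ neutralizes interference at both receivers. With generic gains, the two private sets point in different directions. The relay must then use layers $1$ and $2$, and spends twice as many of its $\gamma$ input levels on neutralization.

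\section{Conclusion}

One linear program with six layer rates approximates the capacity region of the general Gaussian IRC outside an outage set, and gives its GDoF region for almost all gains. The gap has the optimal order in the measure of that set. We did not optimize its constant. The capacity inside the outage set remains open; Section~\ref{sec:rat} bounds it through sum--difference exponents whose exact values are themselves unknown.

\end{document}
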